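\documentclass[conference,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ve}[1]{\underline{#1}}
\newcommand{\Rx}[1]{\textnormal{Rx}$_{#1}$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}{{\bar j}}
\newcommand{\Cb}{\bar{\mc C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Capacity Theorem for Two-User Broadcast
Erasure Channels with Feedback and Hidden Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feedback capacity region of the two-receiver broadcast packet erasure
channel with a hidden Markov state was found by Heindlmaier and Saeedi
Bidokhti. A short, self-contained proof of their theorem is given.
Achievability follows from one linear coding rule that is steered by two
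bits per slot, whose biases are the two variables of the outer bound. The
rule is analyzed for each erasure sequence separately by counting
dimensions, and the ergodic theorem completes the argument. No flow
optimization or Lyapunov analysis is needed. The proof applies to every
stationary ergodic erasure process. The finite-window approximations of
the region and their exponential convergence are also recovered.
\end{abstract}

\section{Introduction}

A packet that misses its destination on a wireless link is often overheard
by another user. With acknowledgments, the transmitter can turn such
packets into side information. If losses come in bursts, the same
acknowledgments also help to predict the next loss. The broadcast packet
erasure channel (BPEC) with feedback and memory captures both effects.

For two receivers and no memory, the capacity region is due to Georgiadis
and Tassiulas \cite{GT}. Extensions to more receivers appear in
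\cite{GGT,Wang}. Wang and Han \cite{WH} treated two receivers with several
channel inputs. They sort coding vectors into $18$ types according to the
receivers' knowledge spaces, and they match the resulting linear program
to an outer bound. Kuo and Wang \cite{KW} obtained an optimal scheme for
time-varying channels from a few XOR operations, one of which mixes packets
that no receiver has heard. An outer bound for Markov channels with a
visible state was derived in \cite{HRS}.

This work concerns the case of a hidden state, which was solved by
Heindlmaier and Saeedi Bidokhti \cite{HS15}; see \cite{HS18} for the long
version. Their achievability proof tracks five coding actions through a
network of queues. Max-flow min-cut duality gives four cuts per receiver,
and a case analysis shows that two of them can be made redundant. A
forgetting theorem for hidden Markov models \cite{LM} then links the
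finite-window rates to the outer bound.

Our contribution is a simpler achievability proof. The converse compares
each receiver with a genie that sees both outputs and the other message. We
make the same comparison inside the code. Under one coding rule, the genie
gains a dimension whenever one term of the outer bound says that it should,
and the receiver catches up by a dimension whenever the other term does.
Only the two constraints per receiver that occur in the outer bound ever
arise. The forgetting theorem is replaced by a time shift.

Several ingredients are borrowed. The knowledge spaces, their sums with the
message spaces, and the idea of choosing coding vectors by membership in
these sums are from \cite{WH}. Using feedback to find a vector that is new
to all receivers is standard \cite{SSM}, and so is looking back to the last
time a backlog was empty \cite{Lindley}. Our converse is that of
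\cite{HRS,HS15} in condensed form. To our knowledge, the new parts are the
two-bit rule and its guarantee for individual erasure sequences. The
stability of the backpressure algorithm in \cite{HS15} is a separate result
that is not needed and is not reproved here.

Sec.~\ref{sec:model} fixes the model. Sec.~\ref{sec:outer} states the outer
bound and its approximations, Sec.~\ref{sec:ach} proves achievability, and
Sec.~\ref{sec:concl} concludes. The remaining proofs are in the appendices.
The capacity theorem rests only on Lemma~\ref{lem:shift},
Sec.~\ref{sec:ach} and Appendix~\ref{app:outer}.

\section{Notation and System Model}
\label{sec:model}

\subsection{Notation}
The receivers are indexed by $j\in\{1,2\}$, and $\jb=3-j$. Pairs are
underlined, as in $\ve R=(R_1,R_2)$. We write $Y_j^n$ for
$Y_{j,1},\ldots,Y_{j,n}$ and $\ve Z_s^t$ for $\ve Z_s,\ldots,\ve Z_t$, where
$s=1$ is omitted. Rates are nonnegative, and $[\ve R-\delta]^+$ is the pair
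with entries $\max\{R_j-\delta,0\}$. Packets have $\ell$ bits, and
logarithms are to the base $q=2^\ell$.

\subsection{System Model}
The message $W_j$ for receiver \Rx{j} is uniform on $\mathbb F_q^{k_j}$,
with $k_j=\lceil nR_j\rceil$. In slot $t=1,\ldots,n$ the transmitter sends
\begin{align}
X_t=f_t(W_1,W_2,\ve Z^{t-1})\in\mathbb F_q. \label{eq:enc}
\end{align}
The output $Y_{j,t}$ at \Rx{j} is $X_t$ if $Z_{j,t}=0$ and an erasure symbol
if $Z_{j,t}=1$. The two messages and the erasure process are mutually
independent. We use the indicators
\begin{align*}
A_{j,t}=1-Z_{j,t},\qquad B_t=1-Z_{1,t}Z_{2,t}
\end{align*}
of reception at \Rx{j} and of reception at one or both receivers.

The hidden state $S_t$ is a stationary, irreducible and aperiodic finite
Markov chain. Given the states, the pairs $\ve Z_t$ are drawn independently
from a fixed law $P_{\ve Z|S}(\cdot|S_t)$. The process $(\ve Z_t)$, extended
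to all integers $t$, is therefore stationary and ergodic. The capacity
theorem uses no other property of it.

A pair $\ve R$ is achievable if there are codes for which the probability
that some receiver errs tends to zero as $n\to\infty$. The capacity region
$\mc C$ is the closure of the set of achievable pairs.

Receivers must learn how packets were combined. In \cite{HS15} this overhead
is neglected by taking $\ell\gg1$, and \cite[Sec.~III]{HS18} explicitly
assumes negligible headers and system-wide knowledge of the feedback. We
adopt the same convention: \Rx{j} decodes from $Y_j^n$ and $\ve Z^n$. The
theorem is then exact for every $\ell$. Proposition~\ref{prop:header} covers
decoders that see $Y_j^n$ alone.

\section{The Outer Bound}
\label{sec:outer}

Let $\Cb_n$ be the set of pairs $\ve R$ for which there are $[0,1]$-valued
functions $x_{j,t}=x_{j,t}(\ve Z^{t-1})$ such that, for $j=1,2$,
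\begin{align}
R_j&\le\frac1n\sum_{t=1}^n\E\big[x_{j,t}A_{j,t}\big],\label{eq:o1}\\
R_j&\le\frac1n\sum_{t=1}^n\E\big[(1-x_{\jb,t})B_t\big].\label{eq:o2}
\end{align}
Let $\Cb$ be the closure of $\limsup_{n\to\infty}\Cb_n$.

\begin{remark}
This is the region of \cite[Sec.~III]{HS15}. The variables $x$ and $y$ there
are $x_{1,t}$ and $x_{2,t}$. The factors $1-\epsilon_j(\ve z^{t-1})$ and
$1-\epsilon_{12}(\ve z^{t-1})$ there are the means of $A_{j,t}$ and $B_t$
given $\ve Z^{t-1}=\ve z^{t-1}$.
\end{remark}

\begin{theorem}[{\cite[Theorem 1]{HS15}}]
\label{thm:outer}
If $\ve R$ is achievable and $\delta>0$, then $[\ve R-\delta]^+\in\Cb_n$ for
all large $n$. Hence $\mc C\subseteq\Cb$.
\end{theorem}
See Appendix~\ref{app:outer} for the proof.

\subsection{Approximation of the Outer Bound}
The $L$th order approximation $\Cb(L)$ is the set of pairs $\ve R$ for which
there are $[0,1]$-valued functions $x_j=x_j(\ve Z_{-L}^{-1})$ such that, for
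$j=1,2$,
\begin{align}
R_j\le\alpha_j&:=\E\big[x_jA_{j,0}\big],\label{eq:L1}\\
R_j\le\beta_j&:=\E\big[(1-x_\jb)B_0\big].\label{eq:L2}
\end{align}
These sets are compact and increase with $L$.

\begin{lemma}
\label{lem:shift}
$\Cb_n\subseteq\Cb(n)$ for every $n$.
\end{lemma}
\begin{IEEEproof}
Put $x_j=\frac1n\sum_{t=1}^n x_{j,t}(\ve Z_{1-t}^{-1})$. By stationarity,
$\ve Z_{1-t}^{0}$ has the law of $\ve Z^t$. So $\alpha_j$ and $\beta_j$ equal
the right-hand sides of \eqref{eq:o1} and \eqref{eq:o2}.
\end{IEEEproof}

For the capacity theorem, no rate of convergence is required. Under a
positivity condition like that of \cite{HS15}, the rate is exponential.

\begin{prop}
\label{prop:approx}
Suppose that every state transition probability is at least $\sigma>0$. Then
$[\ve R-(1-\sigma)^L]^+\in\Cb(L)$ for all $\ve R\in\Cb$ and $L\ge1$.
\end{prop}
This is shown in Appendix~\ref{app:approx}.

\section{Achievability}
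\label{sec:ach}

We prove the following result, which contains \cite[Theorem 3]{HS15} and the
achievability of the approximations.

\begin{theorem}
\label{thm:ach}
If $\ve R$ lies in $\Cb$ or in some $\Cb(L)$, then $[\ve R-\delta]^+$ is
achievable for every $\delta>0$. Together with Theorem~\ref{thm:outer},
\begin{align*}
\mc C=\Cb=\text{closure of }\textstyle\bigcup_{L\ge1}\Cb(L).
\end{align*}
\end{theorem}

\subsection{Subspace Model}
Write $\Omega=\mathbb F_q^{k_1+k_2}=\Omega_1\oplus\Omega_2$, where $\Omega_j$
is spanned by the coordinates of $W_j$. The packet $X_t$ is the inner product
of $(W_1,W_2)$ with a coding vector $v_t\in\Omega$. At any time, let $K_j$ be
the span of the coding vectors of the packets that \Rx{j} has received, and
let
\begin{align*}
G_j=K_1+K_2+\Omega_\jb\ \supseteq\ K_j.
\end{align*}
Thus $G_j$ describes what is known to a genie who sees both outputs and
$W_\jb$. The progress of the receiver and of the genie is measured by
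\begin{align}
u_j&:=\dim(K_j\cap\Omega_j)\nonumber\\
   &\phantom{:}=\dim K_j+k_j-\dim(K_j+\Omega_j),\label{eq:u}\\
g_j&:=\dim(G_j\cap\Omega_j)=\dim G_j-k_\jb,\label{eq:g}
\end{align}
where \eqref{eq:g} uses $G_j+\Omega_j=\Omega$. Both numbers start at zero and
never decrease, and $u_j\le g_j\le k_j$. Once $u_j=k_j$, \Rx{j} can decode.

An \emph{action} is a pair of bits $(\xi_{1,t},\xi_{2,t})$. It selects the
subspace
\begin{align*}
V=\bigcap_{j:\ \xi_{j,t}=1}(K_j+\Omega_j),
\end{align*}
with $V=\Omega$ if both bits are zero. So $\xi_{j,t}=1$ forbids new
interference at \Rx{j}.

\medskip
\noindent\textbf{Coding rule.} \emph{Use a vector $v_t\in V$ that avoids each
of the spaces $K_1,G_1,K_2,G_2$ that does not contain $V$.}
\medskip

Such a vector exists. Since $K_j\subseteq G_j$, there is at most one space to
avoid for each $j$. If $v'\in V$ avoids one subspace and $v''\in V$ avoids
another, then one of $v'$, $v''$, $v'+v''$ avoids both. To be definite, we
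take the first admissible vector in a fixed ordering of $\Omega$.

\subsection{Growth of the Subspaces}
In this subsection the actions and the erasures are arbitrary sequences.

\begin{lemma}
\label{lem:step}
Evaluate $u_j$ and $g_j$ at the start of slot $t$.
\begin{itemize}
\item[(a)] If $(1-\xi_{\jb,t})B_t=1$ and $g_j<k_j$, then $g_j$ grows by one
in slot $t$.
\item[(b)] If $\xi_{j,t}A_{j,t}=1$ and $u_j<g_j$, then $u_j$ grows by one in
slot $t$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) We have $\Omega_j\subseteq V$ because $\xi_{\jb,t}=0$, and
$\Omega_j\not\subseteq G_j$ because $g_j<k_j$. The rule therefore gives
$v_t\notin G_j$. Some receiver gets the packet, so $\dim G_j$ grows by one.
Now use \eqref{eq:g}.

(b) Since $u_j<g_j$, there is $p\in G_j\cap\Omega_j$ with $p\notin K_j$.
Write $p=r+s$ with $r\in K_j$ and $s\in K_\jb+\Omega_\jb$. The vector $s=p-r$
also lies in $K_j+\Omega_j$, so $s\in V$, and $s\notin K_j$. The rule
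therefore gives $v_t\notin K_j$. Moreover, $v_t\in K_j+\Omega_j$ because
$\xi_{j,t}=1$. When \Rx{j} gets the packet, $\dim K_j$ grows by one and
$K_j+\Omega_j$ is unchanged. Now use \eqref{eq:u}.
\end{IEEEproof}

\begin{prop}
\label{prop:path}
\Rx{j} can decode after $n$ slots if
\begin{align}
\sum_{t=1}^{m-1}(1-\xi_{\jb,t})B_t+\sum_{t=m+1}^{n}\xi_{j,t}A_{j,t}\ge k_j
\label{eq:path}
\end{align}
for every $m=1,\ldots,n$.
\end{prop}
\begin{IEEEproof}
Let $m\le n$ be the last slot that starts with $u_j=g_j$. The first slot
does, so $m$ exists. By Lemma~\ref{lem:step}(a), this common value is either
$k_j$ or at least the first sum in \eqref{eq:path}. All later slots start
with $u_j<g_j$. By Lemma~\ref{lem:step}(b), they add at least the second sum
to $u_j$. Hence $u_j$ ends at $k_j$.
\end{IEEEproof}

\subsection{Probabilistic Scheme}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
By Lemma~\ref{lem:shift}, $\Cb$ lies in the closure of $\bigcup_L\Cb(L)$. It
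thus suffices to treat $\ve R\in\Cb(L)$. Take $x_1,x_2$ as in
\eqref{eq:L1}--\eqref{eq:L2}. For $t>L$, use fresh randomness to set
\begin{align*}
\xi_{j,t}=1\quad\text{with probability }x_j(\ve Z_{t-L}^{t-1}),
\end{align*}
and set $\xi_{j,t}=0$ for $t\le L$.

Given the erasures, the actions are independent over time. By the strong law
of large numbers, each bit may be replaced by its conditional mean in the
averages below. Birkhoff's ergodic theorem then gives, almost surely,
\begin{align*}
\frac1n\sum_{t=1}^n\xi_{j,t}A_{j,t}\to\alpha_j,\qquad
\frac1n\sum_{t=1}^n(1-\xi_{\jb,t})B_t\to\beta_j.
\end{align*}
For any real sequence, $s_n/n\to\alpha$ implies
$\max_{m\le n}|s_m-m\alpha|=o(n)$. So, almost surely and uniformly in $m$,
the left-hand side of \eqref{eq:path} is
\begin{align*}
m\beta_j+(n-m)\alpha_j+o(n)\ \ge\ nR_j-o(n).
\end{align*}
For the rates $[\ve R-\delta]^+$, condition \eqref{eq:path} therefore holds
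for both receivers and all $m$ with probability tending to one. (It is
trivial if $k_j=0$.) By Proposition~\ref{prop:path}, the error probability
tends to zero.

For each $n$, fix a value of the random seed whose error probability is at
most the average. Then $v_t$ is a function of $\ve Z^{t-1}$, so the encoder
has the form \eqref{eq:enc} and the receivers can compute the coding vectors.
\end{IEEEproof}

\begin{remark}
The actions $(1,0)$ and $(0,1)$ play the role of the original packets of
\cite{HS15}, and $(0,0)$ plays that of the poisoned packets. The action
$(1,1)$ covers both coded and remedy packets. The case analysis in
\cite[Proposition 1]{HS15} divides the slots between these last two kinds,
which is unnecessary here. In exchange, our encoder does linear algebra on
the whole block, whereas that of \cite{HS15} adds at most two packets.
\end{remark}

Finally, we account for the overhead. Let $\mc C^{(\ell)}$ be the capacity
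region with $\ell$-bit packets when \Rx{j} decodes from $Y_j^n$ alone and
nothing is conveyed for free. Let $\kappa=\sum_j1/\E[A_{j,0}]$, where the sum
is over the receivers with $\E[A_{j,0}]>0$.

\begin{prop}
\label{prop:header}
For every $\ell$,
\begin{align*}
(1+\kappa/\ell)^{-1}\,\Cb\ \subseteq\ \mc C^{(\ell)}\ \subseteq\ \Cb.
\end{align*}
There is a four-state channel with $\mc C^{(\ell)}\ne\Cb$ for every $\ell$.
\end{prop}
The proof is in Appendix~\ref{app:header}. So the theorem also holds for such
decoders in the regime $\ell\gg1$ of \cite{HS15}, and the overhead convention
cannot be dropped at fixed $\ell$.

\section{Conclusion}
\label{sec:concl}
We reproved the capacity theorem for the two-receiver BPEC with feedback and
hidden memory. The variables of the outer bound serve directly as the biases
of two control bits, and two dimension counts show that the resulting code is
optimal. Only stationarity and ergodicity of the erasures are used.

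\appendices

\section{Proof of Theorem~\ref{thm:outer}}
\label{app:outer}
Fix a code of length $n$ with error probability $P_e$. Let $H_z$ and $I_z$
denote entropy and mutual information given $\ve Z^n=\ve z^n$. Under this
conditioning, $A_{j,t}$ and $B_t$ are constants, and the messages remain
independent and uniform. By \eqref{eq:enc}, the law of
$(W_1,W_2,X_t,Y_1^{t-1},Y_2^{t-1})$ depends on $\ve z^{t-1}$ only. Hence
\begin{align*}
x_{j,t}:=I_z(W_j;X_t|Y_j^{t-1})\in[0,1]
\end{align*}
is a function of $\ve z^{t-1}$. The chain rule gives
\begin{align}
I_z(W_j;Y_j^n)=\sum_{t}A_{j,t}\,x_{j,t}.\label{eq:c1}
\end{align}
Since the messages are independent, we also have
\begin{align}
I_z(W_j;Y_j^n)&\le H_z(Y_1^n,Y_2^n|W_\jb)\nonumber\\
&=\sum_tB_t\,H_z(X_t|W_\jb,Y_1^{t-1},Y_2^{t-1})\nonumber\\
&\le\sum_tB_t\,H_z(X_t|W_\jb,Y_\jb^{t-1})\label{eq:c2}\\
&\le\sum_tB_t\,(1-x_{\jb,t}).\label{eq:c3}
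\end{align}
The last step holds because the entropy in \eqref{eq:c2} equals
$H_z(X_t|Y_\jb^{t-1})-x_{\jb,t}$. By Fano's inequality, the average of
$I_z(W_j;Y_j^n)$ over $\ve z^n$ is at least $nR_j(1-P_e)-1$. Averaging
\eqref{eq:c1} and \eqref{eq:c3} thus gives \eqref{eq:o1} and \eqref{eq:o2}
for $[\ve R-\delta]^+$ once $n$ is large. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:approx}}
\label{app:approx}
We use the standard Doeblin argument for forgetting (cf.\ \cite{LM}). Let
$M>L$ and $\eta=(1-\sigma)^L$. Fix a sequence $\ve z_{-M}^{-1}$ of positive
probability, and put $\phi_0=1$ and
$\phi_t(s)=\Pr[\ve Z_t^{-1}=\ve z_t^{-1}|S_t=s]$ for $-L<t<0$. Given either
$\ve z_{-M}^{-1}$ or only $\ve z_{-L}^{-1}$, the states $S_{-L},\ldots,S_0$
form a Markov chain. In both cases, the step into time $t$ has the kernel
\begin{align*}
\frac{P(s'|s)\,\phi_t(s')}{\sum_rP(r|s)\,\phi_t(r)}
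\ \ge\ \sigma\,\frac{\phi_t(s')}{\sum_r\phi_t(r)},
\end{align*}
where $P$ is the state transition matrix. The right-hand side is $\sigma$
times a distribution that does not depend on $s$. So each of the $L$ steps
contracts total variation by a factor $1-\sigma$. Since $\ve Z_0$ depends on
the past only through $S_0$, each $D\in\{A_{1,0},A_{2,0},B_0\}$ satisfies
\begin{align*}
\big|\E[D|\ve Z_{-M}^{-1}]-\E[D|\ve Z_{-L}^{-1}]\big|\le\eta.
\end{align*}
For a $[0,1]$-valued function $x$ of $\ve Z_{-M}^{-1}$, put
$x'=\E[x|\ve Z_{-L}^{-1}]$. Then
\begin{align*}
\E[xD]\le\E\big[x\,\E[D|\ve Z_{-L}^{-1}]\big]+\eta=\E[x'D]+\eta,
\end{align*}
and likewise for $1-x$. Hence $\ve R\in\Cb(M)$ implies
$[\ve R-\eta]^+\in\Cb(L)$. By Lemma~\ref{lem:shift} and the closedness of
$\Cb(L)$, this extends to all $\ve R\in\Cb$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:header}}
\label{app:header}
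\subsubsection*{The inclusions}
The second inclusion follows from Theorem~\ref{thm:outer}. For the first, run
the code of Sec.~\ref{sec:ach} for $n$ slots. To decode, \Rx{j} then lacks
only the $n$ bits $Z_\jb^n$, which fit into $\lceil n/\ell\rceil$ packets. If
$\E[A_{j,0}]=0$, then $R_j=0$ and nothing is needed. Otherwise, append a
window of $\lceil(1+\delta)n/(\ell\,\E[A_{j,0}])\rceil$ slots in which each
of these packets is repeated until \Rx{j} acknowledges it. By stationarity
and the ergodic theorem, all of them arrive with probability tending to one.
Now let $\delta\to0$.

\subsubsection*{The example}
Let $S_t=\ve Z_t$. Let the $A_{1,t}$ be i.i.d.\ fair bits, and let
$(A_{2,t})$ be an independent symmetric Markov chain that keeps its value
with probability $3/4$. Then $\E[B_t|\ve Z^{t-1}]$ is $5/8$ if $A_{2,t-1}=0$
and $7/8$ if $A_{2,t-1}=1$. The choice $x_1=1-\frac12A_{2,-1}$,
$x_2=\frac7{12}A_{2,-1}$ gives $\alpha_1=3/8$, $\beta_1=95/192$ and
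$\alpha_2=\beta_2=7/32$. So $(3/8,7/32)\in\Cb(1)\subseteq\Cb$.

Suppose that this pair lies in $\mc C^{(\ell)}$. Take codes with
$n\to\infty$, vanishing error probability and rates tending to the pair. Let
$T$ be uniform on $\{2,\ldots,n\}$ and independent of everything else. Put
\begin{gather*}
J=A_{2,T-1},\qquad U=(T,W_1,Y_1^{T-1}),\\
h_i=H(X_T|U,J=i),\qquad i=0,1.
\end{gather*}
The bit $A_{1,t}$ is independent of $(W_1,X_t,Y_1^{t-1})$, so
$I(W_1;Y_1^n)=\frac12\sum_tI(W_1;X_t|Y_1^{t-1})$. Fano's inequality for
\Rx{1} now gives $\frac38\le\frac12(1-H(X_T|U))+o(1)$, that is,
\begin{align*}
h_0+h_1+2I(X_T;J|U)\le\tfrac12+o(1).
\end{align*}
Next, average \eqref{eq:c2} for $j=2$ and drop the conditioning on all
erasures except $A_{2,t-1}$. This gives
$\frac7{32}\le\frac5{16}h_0+\frac7{16}h_1+o(1)$, that is,
\begin{align*}
\tfrac57h_0+h_1\ge\tfrac12-o(1).
\end{align*}
The two displays force $h_0\to0$, $h_1\to\frac12$ and $I(X_T;J|U)\to0$. By
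Pinsker's inequality and the uniform continuity of entropy on the fixed
alphabet $\mathbb F_q$, the last limit implies
\begin{align*}
h_i=\sum_uP_{U|J}(u|i)\,H(X_T|U=u)+o(1).
\end{align*}
But $U$ is a function of $(T,W_1,W_2,A_1^{T-1},A_2^{T-2})$, and given these
variables, $J=0$ has probability at least $1/4$. As $J$ is uniform,
$P_{U|J}(u|1)\le3P_{U|J}(u|0)$. Hence $h_1\le3h_0+o(1)$, a contradiction.
\hfill$\blacksquare$

\end{document}
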